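\documentclass[11pt]{amsart}
\usepackage[hmargin=0.8in,height=8.6in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{mydef}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assum}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ind}{\mathbb{I}}
\newcommand{\Eq}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\er}{\mathbf{e}_r}
\newcommand{\oF}{\overline{F}}
\newcommand{\lev}{L\'evy }

\begin{document}
\title[The Leland-Toft model with general debt maturities]{The Leland-Toft model with general debt maturities: Endogenous bankruptcy under one- and two-sided jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
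\maketitle

\begin{abstract}
We solve the Leland-Toft bankruptcy problem for an arbitrary distribution of debt maturities when the asset value is an exponential \lev process with one-sided jumps, under both continuous and periodic observations. This covers the fixed maturity of the original model, which the literature on jumps usually replaces by an exponential one. The barrier is explicit and, under simple bounds on the coupon rate, it is the only Markov equilibrium, even among randomized rules. With two-sided jumps the conclusion is false. For a fixed maturity and a double exponential jump diffusion, it can happen that no barrier satisfies smooth fit and limited liability, and that every Markov equilibrium requires the shareholders to default at random.

\medskip
\noindent AMS 2020 Subject Classifications: 60G40, 60G51, 91G40, 91G50
\end{abstract}

\section{Introduction}

In the model of Leland \cite{L94}, shareholders decide when to stop servicing the firm's debt, and the capital structure weighs tax shields against the cost of the resulting bankruptcy. Leland and Toft \cite{LT} replaced the perpetual bond by bonds of a fixed maturity $T$ that are continuously rolled over, and derived a bankruptcy barrier by smooth fit for a geometric Brownian motion. Their model is a standard tool in the study of debt maturity and rollover risk; see He and Xiong \cite{HX}.

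Most extensions to jump processes use a different debt profile. As in Leland \cite{L98}, maturities are exponentially distributed, so that the debt is priced by Laplace transforms. This is the setting of Hilberink and Rogers \cite{HR}, Kyprianou and Surya \cite{KS} and Surya and Yamazaki \cite{SY} for negative jumps, of Palmowski et al.\ \cite{PPSY} for negative jumps with periodic observations, and of Chen and Kou \cite{CK} for double exponential jumps. Mata L\'opez, P\'erez and Yamazaki \cite{MPY} treat positive jumps in both observation models and raise the problem of general two-sided jumps. In each of these papers, bankruptcy occurs at a barrier determined by smooth or continuous fit. (An early Wiener-Hopf treatment of endogenous default is in \cite{BL02}.) An exponential maturity, however, makes an old bond indistinguishable from a new one. To our knowledge, it has not been known whether the barrier solution survives without this simplification.

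In this paper, maturities have any distribution with a finite mean. Maximizing the equity value over barriers may then have no solution that is independent of the current asset value (Remark \ref{rem:criterion}). We therefore follow D\'ecamps and Villeneuve \cite{DV} and look for an \emph{equilibrium}: bonds are priced according to a default rule, and this rule is optimal for the shareholders given those prices. In a Brownian model, \cite{DV} proved uniqueness among constant barriers, and left uniqueness among more general rules as a conjecture when creditors have a positive recovery.

Our main results are as follows. Suppose that the jumps are one-sided, in either direction. For every maturity distribution and in both observation models, we find an explicit barrier, prove that it is an equilibrium (Theorem \ref{thm:barrier}), and prove that there is no other Markov equilibrium, pure or randomized (Theorem \ref{thm:unique}). Under continuous observations and without a tax cutoff, the barrier is
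\begin{equation}\label{intro}
V_B^*=P\,\frac{\E\big[\rho\oF(\Gamma)+f(\Gamma)\big]-\kappa\rho}{\E\big[e^{M}\big(\eta\delta+(1-\eta)(\delta\oF(\Gamma)+f(\Gamma))\big)\big]}.
\end{equation}
Here $f$ and $\oF$ are the density and the tail of the remaining maturity of the outstanding debt, $M$ is the maximum of the log-return up to an independent exponential time of rate $r$, and $\Gamma$ is the time of this maximum. The other symbols are the usual parameters, recalled below. The barriers of \cite{LT,KS,PPSY,MPY} are special cases of our construction.

With two-sided jumps the picture changes (Theorem \ref{thm:fail}). For the debt profile of \cite{LT} and a class of jump diffusions that includes double exponential ones, smooth fit is incompatible with limited liability and there is no pure Markov equilibrium. Equilibria exist, but all of them are randomized. Thus the barrier solution of \cite{CK} depends on the exponential maturity in an essential way.

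The difficulty is that creditors need not prefer a later default, because waiting can reduce their recovery. We handle this by a coupling when the jumps are positive, and by separating the loss due to the undershoot when they are negative. We also use the Wiener-Hopf solution of monotone stopping problems \cite{KM,BL07} and a translation argument in the spirit of Frankel and Pauzner \cite{FP}. The failure of smooth fit and the need for randomization are known in other time-inconsistent stopping problems; see Tan et al.\ \cite{TWZ} and Bodnariu et al.\ \cite{BCL}.

Section \ref{sec:prelim} sets up the model. Sections \ref{sec:barrier} and \ref{sec:unique} construct the equilibrium for one-sided jumps and prove its uniqueness. Section \ref{sec:two} treats two-sided jumps, Section \ref{sec:stage} draws consequences for the capital structure, and Section \ref{sec:final} lists what remains open. Three proofs are placed in the Appendix.

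\section{Preliminaries}\label{sec:prelim}

Let $X$ be a \lev process, with law $\Prob_x$ when $X_0=x$, and write $\Prob=\Prob_0$. The asset value is $V_t=e^{X_t}$. The interest rate $r>0$ and the payout rate $\delta>0$ satisfy $\E[e^{X_1}]=e^{r-\delta}$. Until Section \ref{sec:stage}, money is measured in units of the total face value of the debt, so that $P=1$.

\subsection{Formulation of the Leland-Toft model}
The maturity of a new bond has a law $G$ on $(0,\infty)$ with finite mean $1/m$, and bonds are issued at rate $m$. The remaining maturities of the outstanding bonds then have the density and distribution function
\[
f(t):=mG((t,\infty)),\qquad F(t):=\int_0^tf(v)dv,\qquad \oF:=1-F.
\]
The fixed maturity of \cite{LT} gives $f=T^{-1}\Ind_{[0,T)}$, and the exponential profile gives $f(t)=me^{-mt}$. Coupons are paid at rate $\rho>0$. Tax rebates accrue at rate $\vartheta(X_t)$, where $\vartheta(x):=\kappa\rho\Ind_{\{e^x\ge V_T\}}$, $\kappa\in(0,1)$ and $V_T\ge0$. At bankruptcy a fraction $\eta\in(0,1)$ of the assets is lost, so that creditors recover $R(X_t)$, where $R(x):=(1-\eta)e^x$.

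Bankruptcy can be declared at the times in $\T$. In the \emph{continuous} model, $\T=[0,\infty)$. In the \emph{periodic} model, $\T=\{T_1^\lambda,T_2^\lambda,\dots\}$ is the set of arrival times of an independent Poisson process of rate $\lambda$. A \emph{default time} is a stopping time with values in $\T\cup\{\infty\}$; it may use independent randomization. Terms with a factor $e^{-r\tau}$ vanish on $\{\tau=\infty\}$.

Given a default time $\tau$, a bond with remaining maturity $t$ is worth
\[
d(x;t):=\E_x\Big[\int_0^{t\wedge\tau}\rho e^{-rv}dv+e^{-rt}\Ind_{\{t\le\tau\}}+e^{-r\tau}R(X_\tau)\Ind_{\{\tau<t\}}\Big].
\]
The debt, firm and equity values are
\[
\D(x):=\int_0^\infty d(x;t)f(t)dt,\qquad
\V(x):=e^x+\E_x\Big[\int_0^\tau e^{-rt}\vartheta(X_t)dt-\eta e^{-r\tau}V_\tau\Big],\qquad \Eq:=\V-\D .
\]
New bonds sell at the average price $d(x):=\int d(x;t)G(dt)$. Integrating over the maturity gives
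\begin{equation}\label{beta}
m(d(x)-1)=\E_x[\beta(\tau,R(X_\tau))],\qquad
\beta(t,R):=(\rho-r)\int_0^te^{-rv}f(v)dv-e^{-rt}f(t)(1-R).
\end{equation}
Since $d_t\beta=e^{-rt}[(\rho-rR)f(t)dt-(1-R)df(t)]$ and $f$ is nonincreasing,
\begin{equation}\label{betamono}
t\mapsto\beta(t,R)\ \text{ is nondecreasing whenever } R\le\min\{1,\rho/r\}.
\end{equation}
After coupons, taxes and the rollover of the debt, shareholders receive the flow
\[
g(x):=\delta e^x+\vartheta(x)-\rho+m(d(x)-1).
\]
All flows $\varphi$ below are bounded in absolute value by a multiple of $1+e^x$, and we write
\[
\J_x(\varphi,\xi):=\E_x\Big[\int_0^\xi e^{-rt}\varphi(X_t)dt\Big].
\]
A default time is \emph{optimal for $\varphi$} if it maximizes $\J_x(\varphi,\cdot)$ over all default times, for every $x$.

\subsection{Markov equilibria}
In the periodic model, a \emph{Markov rule} defaults at each $t\in\T$ with probability $\pi(X_t)$, for a Borel function $\pi$. In the continuous model, a Markov rule is a default time $\tau$, defined under every $\Prob_x$, such that $\Prob_x(\tau=0)\in\{0,1\}$ and the following holds. For each stopping time $\zeta$ of $X$, given the path up to $\zeta$ and the event $\{\tau\ge\zeta\}$, the pair $(\tau-\zeta,X_{\zeta+\cdot})$ has the law of $(\tau,X)$ under $\Prob_{X_\zeta}$. Periodic rules share this property, because $\zeta\notin\T$ a.s.

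A rule is \emph{pure} if it is the first $t\in\T$ at which $X_t$ lies in a given Borel set. Randomized rules include default at a state-dependent intensity or at a rate proportional to local time. The \emph{barrier rule} at $V_B=e^b$ is
\[
\tau_b:=\inf\{t\in\T:X_t<b\}.
\]
We write $g_b$ and $\Eq_b$ for its flow and equity value. It satisfies \emph{limited liability} if $\Eq_b\ge0$ on $[b,\infty)$. We also put $\zeta_y:=\inf\{t\ge0:X_t=y\}$.

\begin{mydef}
A Markov rule is a \emph{Markov equilibrium} if it is optimal for the flow $g$ that it generates.
\end{mydef}

Note that the shareholders may deviate to any default time, Markov or not.

\subsection{Expressions for the equity value}
Define
\[
h(t,x):=\eta\delta e^x+\vartheta(x)+\big(\delta\oF(t)+f(t)\big)R(x)-\rho\oF(t)-f(t).
\]
For a reference level $s\in\R$, we split the flow as $g=k_s+q_s$, where
\begin{align*}
k_s(x)&:=re^s+\vartheta(x)-\rho+\E_x[\beta(\tau,R(s))],\\
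q_s(x)&:=\delta e^x-re^s-\E_x\big[e^{-r\tau}f(\tau)(R(s)-R(X_\tau))\big].
\end{align*}
The first part prices bonds as if the recovery were always $R(s)$, and the second contains the correction.

\begin{lemma}\label{lem:equity}
For every Markov rule $\tau$,
\begin{align}
\Eq(x)&=\J_x(g,\tau)=\E_x\Big[\int_0^\tau e^{-rt}h(t,X_t)dt\Big]\label{Eh}\\
&=\E_x\Big[\int_0^\tau e^{-rt}\big(\delta V_t+\vartheta(X_t)-r-(\rho-r)\oF(t)\big)dt-e^{-r\tau}F(\tau)(1-R(X_\tau))\Big],\label{EF}\\
\J_x(q_s,\tau)&=e^x-e^s+\E_x\big[e^{-r\tau}\big(1-(1-\eta)F(\tau)\big)(e^s-V_\tau)\big].\label{Q}
\end{align}
\end{lemma}
\begin{proof}
Since $e^{-(r-\delta)t}V_t$ is a martingale, for $u=1$ or $u=\oF$ and any stopping time $\xi$,
\begin{equation}\label{dynkin}
e^x-\E_x[e^{-r\xi}u(\xi)V_\xi]=\E_x\Big[\int_0^\xi e^{-rt}(\delta u(t)-u'(t))V_tdt\Big].
\end{equation}
Fubini's theorem gives $\D(x)=\E_x[\int_0^\tau e^{-rt}(\rho\oF+f)(t)dt+e^{-r\tau}\oF(\tau)R(X_\tau)]$. Combined with \eqref{dynkin}, this yields the expression with $h$. Combined with $\int_0^\tau e^{-rt}(r\oF+f)(t)dt=1-e^{-r\tau}\oF(\tau)$, it also yields \eqref{EF}. By the Markov property and Fubini's theorem, the operator $\J_x(\cdot,\tau)$ maps
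\[
y\mapsto\E_y[e^{-r\tau}f(\tau)j(X_\tau)]\quad\text{to}\quad\E_x[e^{-r\tau}F(\tau)j(X_\tau)],
\]
and maps $y\mapsto\E_y[\int_0^\tau e^{-rv}f(v)dv]$ to $\E_x[\int_0^\tau e^{-rt}F(t)dt]$. Hence $\J_x(g,\tau)$ equals \eqref{EF}, and \eqref{Q} follows using \eqref{dynkin}.
\end{proof}

\begin{assum}\label{A:coupon}
The coupon rate satisfies $r\le\rho$, $(1-\eta)\rho\le r$ and $\kappa\rho<r$.
\end{assum}

For the parameters $r=7.5\%$, $\eta=50\%$ and $\kappa=35\%$ of \cite{MPY}, this means $7.5\%\le\rho\le15\%$; the value used there is $8.162\%$. Let $b_0:=-\log(1-\eta)$, so that $R(b_0)=1$, and let $\varphi_0(x):=(\delta+m)e^x+\kappa\rho-r$. Under Assumption \ref{A:coupon}, every Markov rule satisfies
\begin{equation}\label{apriori}
g\ge q_{b_0}\qquad\text{and}\qquad\Eq(x)\le\J_x(\varphi_0,\tau).
\end{equation}
Indeed, $k_{b_0}\ge re^{b_0}-\rho\ge0$. The second bound follows from \eqref{Eh} and $\int_0^\tau e^{-rt}(\rho\oF+f)(t)dt\ge1-e^{-r\tau}$.

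\section{Optimal bankruptcy level under one-sided jumps}\label{sec:barrier}

Throughout this section and the next, we assume the following.

\begin{assum}\label{A:one}
The paths of $X$ are not monotone. Either $X$ is spectrally positive (it has no negative jumps), or $X$ is spectrally negative (it has no positive jumps) and $\delta\le r$.
\end{assum}

\subsection{Fluctuation identities}
Let $\er$ be an independent exponential time of rate $r$. We define a pair $(\Gamma,M)$ under $\Prob$ as follows.
\begin{enumerate}
\item In the continuous model, $M$ is the supremum of $X$ on $[0,\er]$ and $\Gamma$ is the time of this supremum.
\item In the periodic model, $(\Gamma,M)$ has the law of $(\er,X_{\er})$ conditioned on $\{\tau_0>\er\}$.
\end{enumerate}
In both cases $\E[e^M]<\infty$ and $\Prob(M<y)>0$ for all $y>0$. We write
\[
\widehat\varphi(x):=\E[\varphi(x+M)].
\]

Let $I$ be the infimum of $X$ on $[0,\er]$ and $\underline\Gamma$ its time. We use the following facts from \cite[Chapters 6 and 8]{K}. By the Wiener-Hopf factorization, $(\er-\underline\Gamma,X_{\er}-I)$ is independent of $(\underline\Gamma,I)$ and is distributed as the pair in (1). The supremum is exponentially distributed if $X$ is spectrally negative, and so is $-I$ if $X$ is spectrally positive. Neither the supremum nor the infimum has an atom away from $0$, and the resolvents of $X$ are absolutely continuous.

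It follows that $M$ has a density, and hence $\widehat\varphi$ is continuous, except possibly in the continuous model with positive jumps. Moreover,
\begin{align}
\J_x(\varphi,\tau_b)&=r^{-1}\E[\widehat\varphi(x+I);\,x+I\ge b]&&\text{(continuous model)},\label{WHc}\\
\J_b(\varphi,\tau_b)&=\widehat\varphi(b)\,\J_0(1,\tau_0)&&\text{(periodic model)}.\label{WHp}
\end{align}
Formula \eqref{WHc} also holds for $b=-\infty$, with $\tau_b=\infty$. In the periodic model, $w(x):=\J_x(\varphi,\tau_b)$ solves Bellman's equation
\[
w(x)=\E_x\Big[\int_0^{T_1^\lambda}e^{-rt}\varphi(X_t)dt+e^{-rT_1^\lambda}w^+(X_{T_1^\lambda})\Big]
\]
as soon as
\begin{equation}\label{sign}
w\le0\ \text{ on }(-\infty,b)\qquad\text{and}\qquad w\ge0\ \text{ on }[b,\infty).
\end{equation}
In that model, therefore, \eqref{sign} implies that $\tau_b$ is optimal for $\varphi$.

The next lemma is a version of known results \cite{KM,BL07}. It is proved in Appendix \ref{app:mono}.

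\begin{lemma}\label{lem:mono}
Let $\varphi$ be nondecreasing.

(i) If $\widehat\varphi(b-)\le0\le\widehat\varphi(b)$, then $\tau_b$ is optimal for $\varphi$ and \eqref{sign} holds.

(ii) For every default time $\xi$ we have $\J_x(\varphi,\xi)\le\widehat\varphi(x)\J_x(1,\xi)$. The same holds with $\xi\wedge\zeta_y$ in place of $\xi$, for any $y\ge x$.
\end{lemma}

\subsection{Determining the bankruptcy level}
Define
\[
\Psi(b):=\E[h(\Gamma,b+M)]=Ce^b+\widehat\vartheta(b)-K,
\]
where
\[
C:=\E\big[e^{M}\big(\eta\delta+(1-\eta)(\delta\oF(\Gamma)+f(\Gamma))\big)\big]>0,\qquad K:=\E[\rho\oF(\Gamma)+f(\Gamma)].
\]
The function $\Psi$ is strictly increasing and right-continuous, and tends to $\infty$ as $b\uparrow\infty$. Our candidate is
\[
V_B^*:=e^{b^*},\qquad b^*:=\inf\{b:\Psi(b)\ge0\}.
\]
For $V_T=0$ this is \eqref{intro}. The next lemma, proved in Appendix \ref{app:fit}, shows that $\Psi(b)=0$ unifies the smooth and continuous fit conditions.

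\begin{lemma}\label{lem:fit}
For every $b\in\R$, we have $\displaystyle\Psi(b)=\widehat g_b(b)=\lim_{x\downarrow b}\frac{\Eq_b(x)}{\J_x(1,\tau_b)}$.
\end{lemma}

We will need the recovery at the barrier not to be too large:
\begin{equation}\label{recovery}
b^*>-\infty\qquad\text{and}\qquad R(b^*)\le\min\{1,\rho/r\}.
\end{equation}

\begin{lemma}\label{lem:rec}
Assumption \ref{A:coupon} implies \eqref{recovery}.
\end{lemma}
\begin{proof}
By \eqref{apriori} and Lemmas \ref{lem:mono}(ii) and \ref{lem:fit}, $\Psi\le\widehat\varphi_0$, which is negative near $-\infty$. By \eqref{apriori} and \eqref{Q}, $\Eq_{b_0}(x)\ge e^x-e^{b_0}\ge0$ for $x\ge b_0$. Hence $\Psi(b_0)\ge0$ and $b^*\le b_0$.
\end{proof}

\begin{remark}
Consider the continuous model with $X$ spectrally positive, and let $\Phi$ be the right inverse of $\theta\mapsto\log\E[e^{-\theta X_1}]$. The Wiener-Hopf factors give, for $q\geq0$,
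\[
\E[e^{-q\Gamma}]=\frac{r\,\Phi(r+q)}{(r+q)\Phi(r)},\qquad \E[e^{-q\Gamma+M}]=\frac{r(1+\Phi(r+q))}{(q+\delta)\Phi(r)}.
\]
For a general maturity law, $C$ and $K$ follow by Laplace inversion. For the exponential law it suffices to take $q=0$ and $q=m$, and \eqref{intro} becomes the barrier of \cite{MPY}. For a Brownian motion and a fixed maturity, Lemma \ref{lem:fit} identifies $V_B^*$ with the smooth fit barrier of \cite{LT}.
\end{remark}

\subsection{Optimality of $V_B^*$}
We verify that $\tau_{b^*}$ is optimal for $g_{b^*}$, first for positive and then for negative jumps. Each case rests on one lemma. We state both for general Markov rules, since they will be needed again in Section \ref{sec:unique}.

\begin{lemma}\label{lem:coupling}
Let $X$ be spectrally positive. Let $\tau$ be a Markov rule and $a\le s$ be levels such that $\tau\le\tau_a$, $X_\tau\le s$ on $\{\tau<\infty\}$, and $R(s)\le\min\{1,\rho/r\}$. Then $d(x')\ge d(x)$ whenever $x'>x+s-a$.
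\end{lemma}
\begin{proof}
Run two firms along $x+X$ and $x'+X$, with the same observation times and independent randomizations. Let $\tau$ and $\tau'$ be their default times. At time $\tau'$ the first firm is below $a$, and so $\tau\le\tau'$.

Fix $z\in\R$ and let $p(y,t):=\Prob_y(\tau<t,\,X_\tau<z)$. We claim that
\begin{equation}\label{joint}
p(x',t)\le p(x,t),\qquad t>0.
\end{equation}
First let $z\le y<y'$. As there are no negative jumps, a firm that starts at $y'$ must visit $y$ before it can default below $z$. Therefore $p(y',t)=\E_{y'}[p(y,t-\zeta_y);\tau\ge\zeta_y]\le p(y,t)$.

Now let $\zeta:=\inf\{v\ge0:x+X_v\ge z\}$, and let $A$ and $A'$ be the events that the first and the second firm, respectively, default before $t$ and below $z$. On $\{\tau<\zeta\}$ the first firm defaults below $z$, so $A'\cap\{\tau<\zeta\}\subset A$. On $\{\tau\ge\zeta\}$ neither firm defaults before $\zeta$, and at that time both are at or above $z$. By the Markov property and the previous paragraph,
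\[
\Prob(A',\tau\ge\zeta)=\E[p(x'+X_\zeta,t-\zeta);\tau\ge\zeta]\le\E[p(x+X_\zeta,t-\zeta);\tau\ge\zeta]=\Prob(A,\tau\ge\zeta).
\]
This proves \eqref{joint}.

Write $e^{-rt}f(t)=\nu((t,\infty))$ for a finite measure $\nu$. Since $R(s)-R(y)=\int_{-\infty}^s\Ind_{\{y<z\}}R(z)dz$ for $y\le s$, \eqref{beta} gives
\[
m(d(x)-1)=\E_x[\beta(\tau,R(s))]-\int_0^\infty\!\!\int_{-\infty}^s\Prob_x(\tau<t,\,X_\tau<z)R(z)\,dz\,\nu(dt).
\]
On passing from $x$ to $x'$, the first term does not decrease, by \eqref{betamono} and $\tau\le\tau'$. The double integral does not increase, by \eqref{joint}.
\end{proof}

\begin{prop}\label{prop:SP}
If $X$ is spectrally positive and \eqref{recovery} holds, then $\tau_{b^*}$ is optimal for $g_{b^*}$ and satisfies limited liability.
\end{prop}
\begin{proof}
Lemma \ref{lem:coupling} with $a=s=b^*$ shows that $g_{b^*}-\vartheta$ is nondecreasing, and hence so is $g_{b^*}$. By Lemma \ref{lem:fit}, $\widehat g_{b^*}(b^*)=\Psi(b^*)\ge0$. For $x<b^*$ we have $\widehat g_{b^*}(x)\le\Psi(b^*)-\widehat\vartheta(b^*)+\widehat\vartheta(x)$, which tends to $\Psi(b^*-)\le0$ as $x\uparrow b^*$. Now apply Lemma \ref{lem:mono}(i).
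\end{proof}

With negative jumps, the bond price need not be monotone. We use the splitting $g=k_s+q_s$ instead.

\begin{lemma}\label{lem:under}
Let $X$ be spectrally negative with $\delta\le r$, and let $\tau$ be a Markov rule with $X_\tau\le s$ on $\{\tau<\infty\}$. Then $\widehat q_s(s)\ge0$.
\end{lemma}
\begin{proof}
Write $q=q_s$ and $Q(x)=\J_x(q,\tau)$. Then $q\le0$ on $(-\infty,s]$, and $Q\ge0$ on $[s,\infty)$ by \eqref{Q}.

(i) Consider the periodic model. Starting from $y<s$, the process stays below $s$ until $\zeta_s$, and so $Q(y)\le Q(s)$. Observed values have densities, so $\tau\ge\tau_s$ a.s. By \eqref{WHp},
\[
Q(s)=\widehat q(s)\J_0(1,\tau_0)+\E_s[e^{-r\tau_s}Q(X_{\tau_s});\tau>\tau_s]\le\widehat q(s)\J_0(1,\tau_0)+Q(s).
\]

(ii) Consider the continuous model, and suppose that $\varepsilon:=-\widehat q(s)>0$. Let $u:=(q+\varepsilon)\Ind_{(s,\infty)}$. Then $\widehat u(s)=0$, and since $M$ is exponential, $\widehat u=0$ on $(-\infty,s]$. By \eqref{WHc}, $\J_y(u,\infty)=0$ for $y\le s$. As $X_\tau\le s$, it follows that
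\[
\J_x(u,\tau)=\J_x(u,\infty)=r^{-1}\E[\widehat u(x+I);x+I>s].
\]
We also have $q\le u-\varepsilon\Ind_{(s,\infty)}$ and $\J_x(\Ind_{(s,\infty)},\tau)\ge r^{-1}\Prob(x+I>s)$. Hence
\[
Q(x)\le r^{-1}\E[\widehat u(x+I)-\varepsilon;\,x+I>s].
\]
By the continuity of $\widehat u$, this is negative for $x$ slightly above $s$, a contradiction.
\end{proof}

\begin{prop}\label{prop:SN}
If $X$ is spectrally negative, $\delta\le r$ and \eqref{recovery} holds, then $\tau_{b^*}$ is optimal for $g_{b^*}$ and satisfies limited liability.
\end{prop}
\begin{proof}
Write $b=b^*$ and take $\tau=\tau_b$. Here $\Psi$ is continuous, so $\widehat g_b(b)=0$. Let $\alpha:=\widehat q_b(b)$, which is nonnegative by Lemma \ref{lem:under}, and write
\[
g_b=(k_b+\alpha)+u,\qquad u:=q_b-\alpha .
\]
By \eqref{betamono}, $k_b+\alpha$ is nondecreasing, and $\widehat k_b(b)+\alpha=0$. Thus Lemma \ref{lem:mono}(i) applies to this flow. It remains to prove the same conclusions for $u$.

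Let $w(x):=\J_x(u,\tau_b)$ and $\bar b:=\log(e^b+\alpha/r)\ge b$. By \eqref{Q}, $w(x)\ge e^x-e^b-\alpha/r$. Also $u(x)\le\delta e^x-re^b-\alpha$. Since $\delta\le r$, we obtain
\[
w\ge0\ \text{ on }[\bar b,\infty),\qquad u\le0\ \text{ on }(-\infty,\bar b],\qquad \widehat u(b)=0 .
\]

(i) In the periodic model, $w(b)=0$ by \eqref{WHp}. For $x<y\le\bar b$, the Markov property at $\zeta_y$ gives $w(x)\le\E_x[e^{-r\zeta_y};\zeta_y<\tau_b]\,w(y)$, and the expectation is positive. Taking first $y=b$ and then $x=b$ proves \eqref{sign}, and hence optimality.

(ii) In the continuous model, let $u_1:=u\Ind_{(b,\infty)}\ge u$. As in the last proof, $\widehat u_1=0$ on $(-\infty,b]$, so $w(x)=\J_x(u_1,\infty)$ for all $x$, by \eqref{WHc}. For $y\in(b,\bar b]$,
\[
0=w(b)=\J_b(u_1,\zeta_y)+\E_b[e^{-r\zeta_y}]w(y)\le\E_b[e^{-r\zeta_y}]w(y).
\]
Thus $w\ge0$ everywhere. For every default time $\xi$,
\[
\J_x(u,\xi)\le\J_x(u_1,\xi)=w(x)-\E_x[e^{-r\xi}w(X_\xi)]\le w(x).\qedhere
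\]
\end{proof}

By Lemma \ref{lem:fit}, every $b<b^*$ violates limited liability. By \eqref{dynkin}, $\V(x)=R(x)+\E_x[\int_0^\tau e^{-rt}(\eta\delta V_t+\vartheta(X_t))dt]$, which increases with $\tau$. Together with Propositions \ref{prop:SP} and \ref{prop:SN}, this gives our first main result.

\begin{theo}\label{thm:barrier}
Suppose that Assumption \ref{A:one} and \eqref{recovery} hold; the latter follows from Assumption \ref{A:coupon}. For every maturity law $G$, in both the continuous and the periodic model, $\tau_{b^*}$ is a Markov equilibrium. Moreover, $V_B^*$ is the lowest barrier satisfying limited liability, and it maximizes the firm value among all such barriers.
\end{theo}

\begin{remark}\label{rem:criterion}
For exponential maturities, $V_B^*$ also maximizes the equity value among these barriers \cite{KS,PPSY,MPY}. This does not extend to other maturity laws. Take a Brownian motion, continuous observations, a fixed maturity $T$, $\rho=r$, and the frictionless case $\eta=\kappa=0$. Then $b^*<0$ and
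\[
\Eq_b(x)=e^x-1+(1-e^b)\,\E_x[e^{-r\tau_b}(1-\tau_b/T)^+].
\]
The expectation is positive and decays faster than any exponential in $x-b$. Hence, for any $b<b'<0$, we have $\Eq_{b'}(x)>\Eq_b(x)$ for some $x>b'$. Every $b'\in(b^*,0)$ satisfies limited liability, by Lemma \ref{lem:coupling} and \eqref{WHc}. So the best barrier under commitment depends on the initial asset value.
\end{remark}

\section{Uniqueness of the equilibrium}\label{sec:unique}

Let Assumptions \ref{A:coupon} and \ref{A:one} hold, and let $\tau$ be any Markov equilibrium. Define
\[
\mathcal C:=\{x:\Eq(x)\ge0,\ \Prob_x(\tau>0)>0\},\qquad a:=\inf\mathcal C,\qquad s:=\sup\{x:\Eq(x)\le0\}.
\]
The option of never defaulting gives
\begin{equation}\label{never}
\Eq(x)\ge\J_x(g,\infty)\ge e^x-(\rho+m)/r,
\end{equation}
so $s<\infty$. By \eqref{apriori} and Lemma \ref{lem:mono}(ii), $\widehat\varphi_0\ge0$ on $\mathcal C$, so $a>-\infty$. Below $a$ we have $\Eq\le0$, and thus $a\le s$. Furthermore,
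\begin{equation}\label{sandwich}
\tau\le\tau_a,\qquad X_\tau\le s\ \text{ on }\{\tau<\infty\}.
\end{equation}
To see the second claim, note that the shareholders could otherwise gain by ignoring a default above $s$ and restarting the rule. For the first, in the continuous model the rule stops at once below $a$. In the periodic model $\Eq<0$ below $a$, so continuing there at an observation time is suboptimal.

Our aim is to show that $a=s=b^*$. We begin with two facts about the upper level $s$.

\begin{lemma}\label{lem:top}
We have $R(s)\le1$.
\end{lemma}
\begin{proof}
Suppose that $s>b_0$. For $v\ge0$, put
\[
\ell_v(x):=\E_x[e^{-r\tau}f(v+\tau)(1-R(X_\tau))^+],\qquad L(x):=\int_0^\infty\ell_v(x)dv=\E_x[e^{-r\tau}\oF(\tau)(1-R(X_\tau))^+].
\]
Since $(1-\eta)\oF\le1-(1-\eta)F\le1$, it follows from \eqref{apriori}, \eqref{Q} and \eqref{sandwich} that
\[
g(x)\ge\delta e^x-re^{b_0}-\ell_0(x),\qquad\Eq(x)\ge e^x-e^s+L(x).
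\]
Let $\zeta:=\inf\{t\ge0:X_t\le b_0\}$. A default with $R(X_\tau)<1$ cannot occur before $\zeta$, so $\ell_0(y)\le\E_y[e^{-r\zeta}\ell_\zeta(X_\zeta)]$. By the Markov property,
\[
\J_x(\ell_0,\zeta)\le\E_x\Big[e^{-r\zeta}\int_0^\zeta\ell_{\zeta-t}(X_\zeta)dt\Big]\le\E_x[e^{-r\zeta}L(X_\zeta)].
\]
The shareholders may wait until $\zeta$ and then follow the rule. With \eqref{dynkin}, this gives
\[
\Eq(x)\ge\J_x(g,\zeta)+\E_x[e^{-r\zeta}\Eq(X_\zeta)]\ge e^x-e^{b_0}-(e^s-e^{b_0})\E_x[e^{-r\zeta}].
\]
The right-hand side is positive in a neighborhood of $s$, contradicting the definition of $s$.
\end{proof}

\begin{lemma}\label{lem:topfit}
We have $\liminf_{x\uparrow s}\widehat g(x)\le0$. In particular, $\widehat g(s)\le0$ if $M$ has a density.
\end{lemma}
\begin{proof}
Take $x_n\le s$ with $x_n\to s$ and $\Eq(x_n)\le0$. In the periodic model, $\J_{x_n}(g,\tau_{x_n})\le0$, so $\widehat g(x_n)\le0$ by \eqref{WHp}. In the continuous model, $\J_{x_n}(g,\tau_{x_n-1/n})\le0$, so \eqref{WHc} gives $y_n\in[x_n-1/n,x_n]$ with $\widehat g(y_n)\le0$. If $M$ has a density, we conclude by continuity. Otherwise $X$ is spectrally positive, so $I<0$ a.s.\ and we can take $y_n<s$.
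\end{proof}

\begin{prop}\label{prop:uSP}
If $X$ is spectrally positive, then $a=s$.
\end{prop}
\begin{proof}
Let $\bar d(x):=\sup_{y\le x}d(y)$ and $D(x):=\E[\bar d(x+M)]$. We first check that $D$ is continuous at $a$. This is clear in the periodic model. In the continuous model, $d=R$ on $(-\infty,a]$. As $x\downarrow a$, we have $\tau\le\tau_a\to0$ in probability, and so $d(x)\to R(a)$. Thus the monotone function $\bar d$ is continuous at $a$, which suffices because $M$ has no atom away from $0$.

The flow $\varphi:=g+m(\bar d-d)$ is nondecreasing and dominates $g$. By Lemma \ref{lem:mono}(ii), $\widehat\varphi\ge0$ on $\mathcal C$. Therefore
\begin{equation}\label{bottom}
\delta e^a\E[e^M]+\widehat\vartheta(a+)-\rho+m(D(a)-1)\ge0 .
\end{equation}
Suppose that $a<s$. Lemma \ref{lem:coupling} applies by \eqref{sandwich} and Lemma \ref{lem:top}. It gives $d(y)\ge\bar d(y-s+a-\varepsilon)$ for all $y\in\R$ and $\varepsilon>0$. Hence
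\[
\liminf_{x\uparrow s}\widehat g(x)\ge\delta e^s\E[e^M]+\widehat\vartheta(s-)-\rho+m(D(a)-1).
\]
This is strictly larger than the left-hand side of \eqref{bottom}, which contradicts Lemma \ref{lem:topfit}.
\end{proof}

\begin{prop}\label{prop:uSN}
If $X$ is spectrally negative and $\delta\le r$, then $a=s$.
\end{prop}
\begin{proof}
Suppose that $a<s$. Let $k^{(b)}$ be the function $k_s$ with $\tau_b$ in place of $\tau$; the recovery is still $R(s)$. By \eqref{sandwich}, and because $I$ has no atom away from $0$, we have $\tau_s\le\tau\le\tau_a$ $\Prob_x$-a.s.\ for $x\ne s$. By \eqref{betamono} and Lemma \ref{lem:top}, each $k^{(b)}$ is nondecreasing, $k_s\le k^{(a)}$ everywhere, and $k^{(s)}\le k_s$ away from $s$. Translation invariance gives $k^{(a)}(a+y)\le k^{(s)}(s+y)$ for all $y$. By Lemmas \ref{lem:under} and \ref{lem:topfit},
\[
\widehat{k^{(a)}}(a)\le\widehat{k^{(s)}}(s)\le\widehat k_s(s)=\widehat g(s)-\widehat q_s(s)\le0 .
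\]
Consequently, the nondecreasing flow $\varphi(x):=k^{(a)}(x)-\delta(e^s-e^x)^+$ satisfies $\widehat\varphi(a)<0$. Also $g\le\varphi$ on $(-\infty,s]$, since $q_s(x)\le\delta e^x-re^s\le\delta(e^x-e^s)$.

Next, $\Eq(s)\le0$. Indeed, for $x<s$ we have $\Eq(x)\ge\J_x(g,\zeta_s)+\E_x[e^{-r\zeta_s}]\Eq(s)$. Here $g$ is bounded below, and $\E_x[e^{-r\zeta_s}]\to1$ as $x\uparrow s$. So $\Eq(s)>0$ would make $\Eq$ positive in a neighborhood of $s$.

For $x\in\mathcal C$ with $x<s$, Lemma \ref{lem:mono}(ii) now gives
\[
0\le\Eq(x)\le\J_x(g,\tau\wedge\zeta_s)\le\J_x(\varphi,\tau\wedge\zeta_s)\le\widehat\varphi(x)\J_x(1,\tau\wedge\zeta_s).
\]
The last factor is positive, so $\widehat\varphi(x)\ge0$. By continuity $\widehat\varphi(a)\ge0$, a contradiction.
\end{proof}

\begin{theo}\label{thm:unique}
Suppose that Assumptions \ref{A:coupon} and \ref{A:one} hold. For every maturity law $G$, in both the continuous and the periodic model, every Markov equilibrium $\tau$ satisfies $\tau=\tau_{b^*}$ $\Prob_x$-a.s.\ for all $x\ne b^*$.
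\end{theo}
\begin{proof}
By Propositions \ref{prop:uSP} and \ref{prop:uSN} and by \eqref{sandwich}, $\tau=\tau_s$ $\Prob_x$-a.s.\ for $x\ne s$. Since $\Eq>0$ above $s$, Lemma \ref{lem:fit} gives $\Psi(s)\ge0$. If $M$ has a density, then $\Psi(s)=\widehat g(s)\le0$ by Lemma \ref{lem:topfit}. In the remaining case, $d=\bar d$ by Lemma \ref{lem:coupling}, so $\widehat g-\widehat\vartheta$ is continuous at $s$ by the proof of Proposition \ref{prop:uSP}. Thus $\Psi(s-)=\widehat g(s-)\le0$. In both cases $s=b^*$, because $\Psi$ is strictly increasing.
\end{proof}

\section{Two-sided jumps}\label{sec:two}

We now drop Assumption \ref{A:one}. We first record that equilibria still exist if randomization is allowed. The proof, in Appendix \ref{app:exist}, is a fixed point and compactness argument of the kind used for diffusion games in \cite{DGM,CS}.

\begin{prop}\label{prop:exist}
Let $X$ have a nonzero Gaussian component, and let $G$ be arbitrary.

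(i) The periodic model has a Markov equilibrium.

(ii) Let $\pi_n$ be Markov equilibria of the periodic models with rates $\lambda_n\to\infty$. Along a subsequence, their default times converge in law to a Markov equilibrium of the continuous model. If all the $\pi_n$ are barrier rules, the limit is pure.
\end{prop}

For the rest of this section, let Assumption \ref{A:coupon} hold, let $V_T=0$, and let all bonds have maturity $T$. Consider the jump diffusion
\[
X_t=X_0+Y_t+\sum_{i=1}^{N_t}U_i,\qquad Y_t:=-ct+\sigma W_t,\qquad c,\sigma>0 ,
\]
where $W$ is a standard Brownian motion. We fix its \lev measure $\Pi$, which has a density and finite mass $\gamma$, and assume that
\begin{equation}\label{jumps}
\int(e^z-1)\Pi(dz)<r,\qquad
\omega:=\int\Big(1-\frac{\kappa\rho}{r}-\frac{e^z}{1-\eta}\Big)^+\Pi(dz)-(\rho-r)>0 .
\end{equation}
The payout rate is $\delta=r+c-\sigma^2/2-\int(e^z-1)\Pi(dz)$, which is positive for small $\sigma$. The second condition says that losses from large negative jumps outweigh the coupon premium.

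The mechanism is the following. Just above the default region, a creditor must wait for a high recovery and meanwhile risks a jump to a low one. The price of a new bond therefore \emph{falls} as the firm moves away from default, and rolling over the debt becomes more expensive.

In the continuous model, let $\tau$ be the entry time into a closed set with maximum $s\in\R$, and put
\[
H(x):=g(x)+\int\Eq(x+z)\Pi(dz).
\]
This function is continuous at $s$, because $\Pi$ has a density and $\tau\le\zeta_s\to0$ in probability as $x\to s$. Let $\zeta$ be the time at which $x+Y$ hits $s$. Conditioning on the first jump gives
\begin{equation}\label{firstjump}
\Eq(x)=\E\Big[\int_0^\zeta e^{-(r+\gamma)t}H(x+Y_t)dt\Big],\qquad x\ge s .
\end{equation}

\begin{prop}\label{prop:key}
For every sufficiently small $T$ there is $\varepsilon>0$ with the following property. If $c<\varepsilon$ and $\sigma<\varepsilon c$, then every rule as above with $\Eq\ge0$ on $\R$ satisfies $H(s)>0$.
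\end{prop}
\begin{proof}
Fix $T<1/4$; further restrictions on $T$ appear below. Suppose that there are rules with $\Eq\ge0$ and $H(s)\le0$ along a sequence with $c\to0$ and $\sigma/c\to0$. Terms $o(1)$ refer to this sequence.

(i) \emph{Bounds on prices.} We have
\[
H(s)=\delta e^s+\kappa\rho-\rho+\frac{R(s)-1}{T}+\int\Eq(s+z)\Pi(dz),\qquad 0\le\Eq(x)\le\V(x)\le e^x+\frac{\kappa\rho}{r}.
\]
Hence $R(s)\le1+\rho T$, and
\begin{equation}\label{Hs}
H(s)\le\min\{0,\ C_1-(1-R(s))/T\}
\end{equation}
for a constant $C_1$ that does not depend on $T$ or on the rule. All recoveries are at most $1+\rho T$. Thus, for $t'\le t\le T$, we have $d(x;t)\le1+2\rho T$ and $d(x;t)\le d(x;t')+2\rho T$. Averaging the last inequality over $t'\in(0,t)$ and using $\D\le\V$, we get
\begin{equation}\label{bondbound}
d(x;t)\le2\rho T+\min\Big\{1,\ \frac Tt\Big(e^x+\frac{\kappa\rho}{r}\Big)\Big\}.
\end{equation}
Define
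\[
D_T:=2\rho T\gamma+\int\min\Big\{1,\ \frac1{1-3T}\Big(\frac{(1+2\rho T)e^z}{1-\eta}+\frac{\kappa\rho}{r}\Big)\Big\}\Pi(dz).
\]
By \eqref{bondbound}, $\int d(x+z;t)\Pi(dz)\le D_T$ whenever $R(x)\le1+2\rho T$ and $T-3T^2\le t\le T$. As $T\downarrow0$, $\rho+D_T-r-\gamma\to-\omega$. We take $T$ so small that this quantity is at most $-\omega/2$.

(ii) \emph{The flow just above $s$.} Let $x=s+cy$ with $y\in[0,2T^2]$. Conditioning on the first jump,
\begin{align*}
d(x)=\E\Big[&\int_0^{\zeta\wedge T}e^{-(r+\gamma)v}\Big(\rho+\int d(x+Y_v+z;T-v)\Pi(dz)\Big)dv\\
&+e^{-(r+\gamma)\zeta}R(s)\Ind_{\{\zeta<T\}}+e^{-(r+\gamma)T}\Ind_{\{\zeta\ge T\}}\Big].
\end{align*}
Since $Y_t/c\to-t$ locally uniformly, $\zeta\to y$ in probability, uniformly in $y$. Therefore
\[
d(s+cy)\le R(s)+A\int_0^ye^{-(r+\gamma)v}dv+o(1),\qquad A:=-\omega/2+(r+\gamma)(1-R(s)).
\]
Translations are continuous in $L^1((1+e^z)dz)$, and $0\le\Eq(x)\le e^x+\kappa\rho/r$. So the integral term of $H$ varies by $o(1)$ on $[s,s+2cT^2]$. Uniformly in $y$, we conclude that
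\[
H(s+cy)\le H(s)+\frac AT\int_0^ye^{-(r+\gamma)v}dv+o(1).
\]
If $(r+\gamma)(1-R(s))\le\omega/4$, then $A\le-\omega/4$ and $H(s)\le0$. Otherwise we use \eqref{Hs} and $A\le r+\gamma$ to get
\[
H(s+cy)\le C_1-\frac{\omega}{4(r+\gamma)T}+2(r+\gamma)T+o(1),
\]
which is at most $-1+o(1)$ if $T$ is small enough. In both cases there is $\alpha>0$, constant along the sequence, such that $H(s+cy)\le-\alpha y+o(1)$ uniformly on $[0,2T^2]$.

(iii) \emph{Conclusion.} Apply \eqref{firstjump} at $x=s+cT^2$. With probability tending to one, $(x+Y_t-s)/c$ stays in $[0,2T^2]$ and close to $T^2-t$ until $\zeta$. The complementary event contributes $o(1)$ by the Cauchy-Schwarz inequality, since $|H(x)|$ is bounded by a fixed multiple of $1+e^x$. Hence
\[
\Eq(s+cT^2)\le-\alpha\int_0^{T^2}e^{-(r+\gamma)t}(T^2-t)dt+o(1).
\]
This is eventually negative, a contradiction.
\end{proof}

\begin{theo}\label{thm:fail}
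Suppose that Assumption \ref{A:coupon} and \eqref{jumps} hold and that $V_T=0$. For every sufficiently small fixed maturity $T$ there is $\varepsilon>0$ such that the following hold whenever $0<c<\varepsilon$ and $0<\sigma<\varepsilon c$.

(i) In the continuous model, no barrier satisfies both smooth fit and limited liability.

(ii) The continuous model has a Markov equilibrium, but no pure one.

(iii) For all large $\lambda$, the periodic model has a Markov equilibrium, but no barrier rule is an equilibrium.
\end{theo}
\begin{proof}
(i) Suppose that the barrier $s$ satisfies both conditions. Then $H(s)>0$ by Proposition \ref{prop:key}. By \eqref{firstjump}, $\frac{\sigma^2}2\Eq''=c\Eq'+(r+\gamma)\Eq-H$ a.e.\ above $s$. Since $\Eq(s)=\Eq'(s+)=0$, the equity value is strictly concave, and hence negative, just above $s$. This is a contradiction.

(ii) Existence is given by Proposition \ref{prop:exist}. Suppose that the entry time into a set $S$ is an equilibrium, so that $\Eq\ge0$. Since $\sigma>0$, we may replace $S$ by its closure. The set $S$ is nonempty by \eqref{apriori} and bounded above by \eqref{never}. Let $s=\max S$, so that $\Eq(s)=0$ and $H(s)>0$. Starting from $s$, let the shareholders default when $s+Y$ leaves a small interval around $s$ on which $H>0$; if a jump comes first, let them follow the rule from then on. As in \eqref{firstjump}, this has a positive payoff, a contradiction.

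(iii) This follows from (ii) and Proposition \ref{prop:exist}.
\end{proof}

\begin{remark}
Take $r=7.5\%$, $\rho=8.162\%$, $\kappa=35\%$ and $\eta=50\%$, as in \cite{MPY}, and the double exponential measure
\[
\Pi(dz)=\big(0.1\,e^{z}\Ind_{\{z<0\}}+0.33\,e^{-3z}\Ind_{\{z>0\}}\big)dz .
\]
Then $\int(e^z-1)\Pi(dz)=0.005$, so $\delta$ is close to the value $7\%$ used there. Moreover, $\omega=0.025(1-\kappa\rho/r)^2-(\rho-r)>0.002$. Thus Theorem \ref{thm:fail} applies. It also applies to the negative part of $\Pi$ alone, for which $\delta>r$. So the condition $\delta\le r$ cannot be removed from Assumption \ref{A:one}.
\end{remark}

\section{Two-stage problem}\label{sec:stage}

We return to Assumptions \ref{A:coupon} and \ref{A:one} and let the face value $P$ vary. Suppose that the tax cutoff is a fixed multiple of $P$, which includes $V_T=0$ and the choice $V_T=P\rho/\delta$ of \cite{MPY}. By scaling, the equilibrium barrier is $V_B^*(P)=\epsilon P$, where $\epsilon:=e^{b^*}$. The maturity law affects the firm value only through $\epsilon$.

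\begin{cor}
(i) Let $\rho=r$. If the remaining maturity of the debt increases in the usual stochastic order, then $\epsilon$ does not increase and the firm value does not decrease. Among all maturity laws with a given mean, the fixed maturity has the highest barrier and the lowest firm value.

(ii) Let $X$ be spectrally positive and $V_T=0$. For every maturity law and initial asset value $V$, the firm value has a unique maximizer over $P\in[0,V/\epsilon]$, namely
\[
P^*=\frac V\epsilon\min\Big\{1,\ \Big[(1+\Phi(r))\Big(j_0+\frac{\eta r\epsilon}{\kappa\rho}j_1\Big)\Big]^{-1/\Phi(r)}\Big\}.
\]
Here $j_i=1$ in the continuous model and $j_i=(\Phi(r+\lambda)-\Phi(r))/(i+\Phi(r+\lambda))$ in the periodic model.
\end{cor}
\begin{proof}
(i) By \eqref{EF} and Lemma \ref{lem:fit}, $\Psi(b)$ does not decrease when $F$ decreases pointwise, for any $b\le b_0$. Since $b^*\le b_0$, the first claim follows. For the second, $F(t)\le\min\{mt,1\}$, with equality for the fixed maturity.

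(ii) We argue as in \cite[Section 5]{MPY}. By \cite[Lemmas 1 and 4]{MPY}, $\E_x[e^{-r\tau_b+i(X_{\tau_b}-b)}]=j_ie^{-\Phi(r)(x-b)}$ for $x\ge b$ and $i=0,1$. The firm value is therefore
\[
V+\frac{\kappa\rho}{r}P-\Big(\frac{\kappa\rho}{r}j_0+\eta\epsilon j_1\Big)P\Big(\frac{\epsilon P}{V}\Big)^{\Phi(r)}.
\]
This is strictly concave in $P$, and differentiation gives $P^*$.
\end{proof}

\section{Concluding remarks}\label{sec:final}

For one-sided jumps, the exponential maturity is only a convenience: under our assumptions, every maturity law leads to an explicit barrier, which is the unique Markov equilibrium. For two-sided jumps it is a real restriction, since a fixed maturity can force the shareholders to randomize.

Several questions remain open. Theorem \ref{thm:unique} concerns Markov rules, and we have not excluded equilibria that depend on the past or on calendar time. Theorem \ref{thm:fail} is proved for short maturities and a small drift and volatility, and we have not determined the full range of parameters in which the barrier fails. Finally, it would be useful to know the shape of the randomized equilibria, whether they are unique, and what they imply for short-term credit spreads.

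\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:mono}}\label{app:mono}
(i) Let $w(x):=\J_x(\varphi,\tau_b)$. In the continuous model, \eqref{WHc} gives $w(x)=r^{-1}\E[\widehat\varphi^+(x+I)]$, and \eqref{sign} holds. The negative part $\widehat\varphi^-$ is nonincreasing. Hence, for any default time $\xi$,
\begin{align*}
\J_x(\varphi,\xi)&=\J_x(\varphi,\infty)-r^{-1}\E_x\Big[\widehat\varphi\Big(\inf_{\xi\le t\le\er}X_t\Big);\xi<\er\Big]\\
&\le r^{-1}\E[\widehat\varphi(x+I)]+r^{-1}\E[\widehat\varphi^-(x+I)]=w(x).
\end{align*}

In the periodic model it suffices to prove \eqref{sign}. For $x\ge b$, split $[0,\tau_b)$ at the successive observation times at which the observed value falls below $x$ and all earlier observed values. Each piece starts at a level $y\ge b$ and lasts until the next observation below $y$. By \eqref{WHp}, its conditional expected payoff has the sign of $\widehat\varphi(y)\ge0$. Thus $w(x)\ge0$.

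For $x<b$, let $\varphi_1:=\varphi-\widehat\varphi(x)\ge\varphi$ and $w_1(y):=\J_y(\varphi_1,\tau_x)$. By \eqref{WHp} and the previous paragraph, $w_1(x)=0$ and $w_1\ge0$ on $[x,\infty)$. Since $\tau_b\le\tau_x$,
\[
0=\J_x(\varphi_1,\tau_b)+\E_x[e^{-r\tau_b}w_1(X_{\tau_b});\tau_b<\tau_x]\ge w(x).
\]

(ii) Apply (i) to $\varphi-\widehat\varphi(x)$ with $b=x$. The optimal value is zero at $x$, which is the first claim, and it is nonnegative at $y\ge x$. For the second claim, use the default time that equals $\xi$ on $\{\xi<\zeta_y\}$ and otherwise follows the rule $\tau_x$ from time $\zeta_y$ on. \qed

\subsection{Proof of Lemma \ref{lem:fit}}\label{app:fit}
In the periodic model, \eqref{Eh} and the definition of $(\Gamma,M)$ give $\Eq_b(b)/\J_b(1,\tau_b)=\widehat g_b(b)=\Psi(b)$. The numerator and the denominator are continuous in the starting point, since $X_{T_1^\lambda}$ has a density.

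In the continuous model, \eqref{Eh} and the Wiener-Hopf factorization give, for $x>b$,
\[
\frac{\Eq_b(x)}{\J_x(1,\tau_b)}=\E[\widehat g_b(x+I)\mid x+I\ge b]=\E[h(\underline\Gamma+\Gamma,x+I+M)\mid x+I\ge b],
\]
where $(\Gamma,M)$ is independent of $(\underline\Gamma,I)$. The middle term tends to $\widehat g_b(b)$ as $x\downarrow b$. Indeed, if $X$ is spectrally negative, then $M$ has a density. If $X$ is spectrally positive, then $g_b$ is right-continuous on $[b,\infty)$, because $X_{\tau_b}=b$, $\tau_b$ is nondecreasing and right-continuous in the starting point, and $\beta$ is right-continuous in $t$.

The function $h$ is jointly right-continuous. So the last term tends to $\Psi(b)$ provided that $\Prob(\underline\Gamma>t\mid I\ge-\varepsilon)\to0$ as $\varepsilon\downarrow0$, for each $t>0$. If $\Prob(I=0)>0$, this is clear, as $\underline\Gamma=0$ on $\{I=0\}$. Otherwise $X$ enters $(-\infty,0)$ immediately. The strong Markov property at the first time after $t$ at which $X\le0$ then gives
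\[
\Prob(\underline\Gamma>t\mid I\ge-\varepsilon)\le\Prob\Big(\inf_{v\le t}X_v\ge-\varepsilon\Big)\to0 .\qquad\qed
\]

\subsection{Proof of Proposition \ref{prop:exist}}\label{app:exist}
Let $\bar x:=\log((\rho+m)/r)$. As in \eqref{never}, the optimal value for any flow $g$ generated by a Markov rule is positive above $\bar x$.

(i) Let $\mathcal K$ be the set of $\pi\in L^\infty(\R)$ with $0\le\pi\le\Ind_{(-\infty,\bar x]}$. It is convex, and compact and metrizable in the weak* topology. Null sets play no role, because $X_t$ has a density. For $q>0$, put $K_qj(x):=\E_x[e^{-qT_1^\lambda}j(X_{T_1^\lambda})]$. For $j=1$ or $j=R\,\Ind_{(-\infty,\bar x]}$, the rule $\pi$ satisfies
\[
\E_x[e^{-q\tau}j(X_\tau)]=\sum_{i\ge0}\big(K_q(1-\pi)\big)^iK_q(\pi j)(x).
\]
The kernel $K_q$ has a density and mass less than one. By induction each term, and hence the sum, is continuous in $\pi$. The measures $\E_x[j(X_\tau);\tau\in dt]$ have densities bounded by $\lambda\sup j$, so these densities are weak* continuous in $\pi$. Since $\beta(t,R)-\beta(\infty,R)$ is integrable in $t$ and affine in $R$, the price $d(x)$ is continuous in $\pi$. It is also uniformly bounded.

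Let $v_\pi$ be the optimal value for the flow $g^\pi$ generated by $\pi$. Then $|v_\pi-v_{\pi'}|(x)\le\J_x(|g^\pi-g^{\pi'}|,\infty)$, so $v_\pi(x)$ is continuous in $\pi$. By Bellman's equation, a rule $\pi'$ is optimal for $g^\pi$ if
\[
\int\big(\pi'v_\pi^++(1-\pi')v_\pi^-\big)(x)\,e^{-x^2}dx=0 .
\]
These $\pi'$ form a nonempty convex subset of $\mathcal K$, and the correspondence has a closed graph. By the Kakutani-Fan-Glicksberg theorem \cite{G}, it has a fixed point, which is an equilibrium.

(ii) Since $X$ has a Gaussian component, it has jointly continuous local times $L_t^y$, and $L_t^y>0$ for $t>\zeta_y$ a.s.\ \cite[Chapter V]{B}. Let $\mu_n(dy):=\lambda_n\pi_n(y)dy$, which is carried by $(-\infty,\bar x]$. Jointly with $X$, the default time of $\pi_n$ is distributed as
\[
\tau^n:=\inf\{t:A^n_t>\mathbf e\},\qquad A_t^n:=\int L_t^y\,\mu_n(dy),
\]
where $\mathbf e$ is an independent unit exponential variable.

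By a diagonal argument over rational intervals, we may assume that there are a closed set $S$ and a Radon measure $\mu$ on $\R\setminus S$ with the following properties: $\mu_n(O)\to\infty$ for each open set $O$ that meets $S$, and $\mu_n\to\mu$ vaguely on $\R\setminus S$. Let $\zeta_S$ be the entry time into $S$, and define the Markov rule
\[
\tau:=\zeta_S\wedge\inf\{t<\zeta_S:A_t>\mathbf e\},\qquad A_t:=\int L_t^y\,\mu(dy).
\]
If the $\pi_n$ are barrier rules, then $\mu=0$ and $\tau$ is pure.

By quasi-left-continuity, the closure of the range of $X$ on $[0,t]$ is a.s.\ disjoint from $S$ for $t<\zeta_S$. If $X$ jumps at $\zeta_S$, the same is true of its range on $[0,\zeta_S)$. Hence $A^n_t\to A_t$ for $t<\zeta_S$, and also at $t=\zeta_S$ in the case of a jump. For $t>\zeta_S$, the local time is positive near $X_{\zeta_S}\in S$, so $A_t^n\to\infty$. Therefore $\tau^n\to\tau$ a.s. Since $A$ is continuous, $X$ can jump at $\tau$ only if $\tau=\zeta_S$, and then $\tau^n\ge\tau$ eventually. Thus $X_{\tau^n}\to X_\tau$ on $\{\tau<\infty\}$.

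Next, $\Prob_x(\tau=t)=0$ for all $t>0$. By the continuity of $A$, it suffices to check this for $\zeta_S$. By Fubini's theorem there is $t'\in(0,t)$ with $\Prob_y(\zeta_S=t')=0$ for a.e.\ $y$, and $X_{t-t'}$ has a density, so the claim follows from the Markov property.

The function $\beta$ is continuous except at the atoms of $G$, and recoveries are bounded. It follows that the flows $g^n$ of $\pi_n$ converge pointwise to the flow $g$ of $\tau$, and that $g^n-g$ is uniformly bounded. Given a default time $\xi$ of the continuous model, let $\xi^n$ be the first observation time after $\xi$ in the $n$th periodic model. Then $\xi^n\to\xi$ in probability, and
\[
\J_x(g,\tau)=\lim_n\J_x(g^n,\tau^n)\ge\lim_n\J_x(g^n,\xi^n)=\J_x(g,\xi).\qquad\qed
\]

\end{document}
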